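\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cP}{\ol{\mathcal{P}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\def\leq{\leqslant}
\def\geq{\geqslant}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A two-point Lipschitz estimate for evolving spirals]{A two-point proof of the uniform Lipschitz estimate for level-set forced mean curvature flows with evolving spirals}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Mitake and Tran that the level-set function of a spiral crystal growth model is Lipschitz, uniformly in time, when the force is coercive.
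The proof is a single doubling of variables, applied to the viscosity solution itself.
The equation is neither regularized nor differentiated, and a weaker condition on the force suffices.
The uniform growth rate of the crystal follows.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}
In the theory of Burton, Cabrera and Frank \cite{BCF}, a crystal grows through the motion of steps that wind around screw dislocations.
A step moves with normal velocity $V=\kappa+c$, where $\kappa$ is its curvature and $c$ is a driving force.
We use the level-set formulation of \cite{Oh,OTG}, in the setting of \cite{MT}.

Take a smooth bounded domain $\Omega\subset\R^2$, pairwise disjoint closed discs $\ol B(a_j,r)\subset\Omega$, and integers $m_j\neq0$, for $1\leq j\leq N$. Put
\[
W=\Omega\setminus\bigcup_{j=1}^N\ol B(a_j,r),\qquad
\theta(x)=\sum_{j=1}^N m_j\arg(x-a_j).
\]
The branches of $\theta$ differ locally by constants, so $D\theta$ is a smooth vector field on $\ol W$.
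The steps are the curves on which $u-\theta\in2\pi\Z$, where
\begin{equation}\label{eq:C}
\begin{cases}
u_t=|D(u-\theta)|\left(\Div\left(\frac{D(u-\theta)}{|D(u-\theta)|}\right)+c(x)\right)\quad&\text{in } W\times(0,\infty),\\
D(u-\theta)\cdot\bn=0&\text{on }\partial W\times(0,\infty),\\
u(\cdot,0)=u_0&\text{on }\ol W,
\end{cases}
\end{equation}
and $\bn$ is the outer unit normal of $W$.
The standing assumptions are $c\in C^1(\ol W,(0,\infty))$, $u_0\in C^2(\ol W)$, and $D(u_0-\theta)\cdot\bn=0$ on $\partial W$.

\subsection{Main results}
The domain enters through two constants.
The first, $C_0$, is the maximum over $\partial W$ of minus the curvature. The curvature is $-1/r$ on the inner circles, so $C_0\geq1/r>0$.
The second, $K_0$, is the least diameter of an inscribed disc. As explained in \cite[Section 1]{JKMT}, this means
\[
K_0=\min_{x\in\partial W}\max\{2R\,:\,B(x-R\bn(x),R)\subset W\}>0.
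\]

\begin{theorem}\label{thm:Lip}
Suppose that, for some $\delta>0$,
\begin{equation}\label{cond}
c^2-|Dc|-C_0c-\frac{2C_0}{K_0}\geq\delta\qquad\text{in }W.
\end{equation}
Then the viscosity solution $u$ of \eqref{eq:C} satisfies
\[
\|u_t\|_{L^\infty(W\times[0,\infty))}+\|Du\|_{L^\infty(W\times[0,\infty))}\leq L,
\]
where $L$ depends only on $\|u_0\|_{C^2(\ol W)}$, $\|D\theta\|_{C^1(\ol W)}$, $\|c\|_{C^1(\ol W)}$, $C_0$, $K_0$ and $\delta$.
\end{theorem}

\begin{remark}
Mitake and Tran \cite[Theorem 1.1]{MT} reach the same conclusion under the assumption
\[
c^2-2|Dc|-2C_0c-\frac{8C_0}{K_0}\geq\delta\qquad\text{in }W.
\]
This implies \eqref{cond}, so Theorem \ref{thm:Lip} contains their theorem.
For a constant force, \eqref{cond} holds for some $\delta>0$ exactly when
\[
c>\frac{C_0}{2}\left(1+\Big(1+\frac{8}{C_0K_0}\Big)^{1/2}\right),
\]
which is half of their threshold.
\end{remark}

The large time average results \cite[Theorems 1.3 and 1.4]{MT} then also hold under \eqref{cond}.

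\begin{theorem}\label{thm:avg}
For the viscosity solution $u$ of \eqref{eq:C}, the limit
\[
S_c=\lim_{t\to\infty}\frac1t\max_{\ol W}u(\cdot,t)
\]
exists and is finite.
If \eqref{cond} holds, then $u(x,t)-S_ct$ is bounded on $\ol W\times[0,\infty)$. In particular, $u(\cdot,t)/t\to S_c$ uniformly.
\end{theorem}

The idea behind Theorem \ref{thm:Lip} is geometric.
Since $u_t$ is bounded, a level curve of $u-\theta$ is nearly at rest wherever the gradient is large, so its curvature is nearly $-c$.
The length elements of two such curves at a small distance $\ell$ are then in the ratio $1+c\ell$.
We test the Crandall--Ishii matrix inequality on two tangent vectors whose lengths are in this ratio, and this produces the term $c^2$ in \eqref{cond}.
A weight in the test function makes the Neumann condition inactive, so that boundary and interior points are treated together.

\subsection{Relevant literature}
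The well-posedness theory for spirals is due to Ohtsuka \cite{Oh}; see also \cite{GNO}.
The proof of the Lipschitz estimate in \cite{MT} adapts that of Jang, Kwon, Mitake and Tran \cite{JKMT}; see \cite{Jang} for capillary-type conditions.
It uses the classical Bernstein method.
One smooths the force, solves a regularized equation classically, and differentiates that equation.
One then treats interior and boundary maxima of the gradient separately, the latter by a second maximization, and passes to the limit.
The argument below needs none of these steps. We know of no earlier direct proof.

Several ingredients come from earlier work.
Paraboloids centered in inscribed discs are the multipliers of \cite{JKMT}.
Gradient bounds by doubling variables belong to the weak Bernstein method of Barles \cite{Ba1}, and unequal weights at the two points are used for coercive Hamiltonians in \cite{CLP,AT}.
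Without boundary, the condition $c^2>|Dc|$ is that of Lions and Souganidis \cite{LS}; see also \cite[Appendix A]{AC}.
Exponential weights that rule out a Neumann condition appear in \cite{Ba2,BDL,Pa}.
Our contribution is a test function and a pair of tangent vectors that combine these ideas in a short computation, with no loss in the constants of the coercivity condition.

\subsection*{Organization of the paper}
Section \ref{sec:Lip} contains the proof of Theorem \ref{thm:Lip}, and Section \ref{sec:large} that of Theorem \ref{thm:avg}.
Like \cite{MT}, we use the comparison principle for \eqref{eq:C}.
As the model is usually set up with a constant force, Appendix \ref{app} verifies this principle for nonconstant $c$.

\subsection*{Notations}
We write $\|\cdot\|$ for the supremum norm on $\ol W$, using the operator norm for matrices, and $p^\perp=(-p_2,p_1)$.
We set $w=u-\theta$ and $w_0=u_0-\theta$.
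If $x,y\in\ol W$ and $|x-y|\leq r/2$, then $w(x,t)-w(y,t)$ is computed with a single branch of $\theta$ on $B(x,r)$. It does not depend on the branch.
The closed parabolic semijets of \cite[Section 8]{CIL}, relative to $\ol W$, are denoted by $\cP^{2,\pm}$.

\section{Lipschitz regularity}\label{sec:Lip}

In the plane, the equation reads $w_t=F(x,Dw,D^2w)$, where
\[
F(x,p,X)=\frac{Xp^\perp\cdot p^\perp}{|p|^2}+c(x)|p|\qquad\text{for }p\neq0.
\]
Let $F^*$ and $F_*$ be the upper and lower semicontinuous envelopes of $F$.
A continuous function $u$ is a subsolution if, whenever $t>0$ and $(\alpha,p,X)\in\cP^{2,+}w(x,t)$,
\[
\alpha\leq F^*(x,p,X),\qquad\text{or else}\qquad x\in\partial W\ \text{ and }\ p\cdot\bn(x)\leq0.
\]
For supersolutions, use $\cP^{2,-}$ and $F_*$, and reverse both inequalities.
The comparison principle says that a subsolution lying below a supersolution at $t=0$ stays below it.
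Our only other tool is the following case of \cite[Theorem 8.3]{CIL}, whose condition on time derivatives is automatic for functions that are Lipschitz in time.

\begin{lemma}[Crandall--Ishii]\label{lem:CI}
Let $O\subset\R^2$ be locally compact, and let $w_1,w_2$ be continuous on $O\times(0,T)$ and Lipschitz in time.
Suppose that
\[
w_1(x',t')-w_2(y',t')-\varphi(x',y')-\frac{\sigma}{T-t'}
\]
has a local maximum at $(x,y,t)$, with $\varphi$ smooth near $(x,y)$.
Then for each $\ep>0$ there are
\[
(\alpha,D_x\varphi,X)\in\cP^{2,+}w_1(x,t),\qquad(\beta,-D_y\varphi,Y)\in\cP^{2,-}w_2(y,t)
\]
such that $\alpha-\beta=\sigma/(T-t)^2$ and
\[
X\zeta_1\cdot\zeta_1-Y\zeta_2\cdot\zeta_2\leq D^2\varphi\,\zeta\cdot\zeta+\ep|\zeta|^2
\qquad\text{for all }\zeta=(\zeta_1,\zeta_2)\in\R^2\times\R^2.
\]
The derivatives of $\varphi$ are taken at $(x,y)$.
\end{lemma}

The bound in time is the usual one.
With $M=\|D^2w_0\|+\|c\|\,\|Dw_0\|$, the functions $u_0-Mt$ and $u_0+Mt$ are a subsolution and a supersolution.
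Hence $\|u(\cdot,t')-u_0\|\leq Mt'$. Comparing $u(x,t+t')$ with $u(x,t)\pm Mt'$ gives
\begin{equation}\label{eq:time}
|u(x,t+t')-u(x,t)|\leq Mt'\qquad\text{for }x\in\ol W\text{ and }t,t'\geq0.
\end{equation}

Theorem \ref{thm:Lip} follows from \eqref{eq:time} and the next estimate, applied with
\[
\gamma=C_0+\frac{\delta}{2(\|c\|+2/K_0)},\qquad\delta_0=\frac\delta2.
\]

\begin{theorem}[Gradient estimate]\label{thm:grad}
Suppose that $\gamma>C_0$, $\delta_0>0$, and
\begin{equation}\label{cond-gamma}
c^2-|Dc|-\gamma c-\frac{2\gamma}{K_0}\geq\delta_0\qquad\text{on }\ol W.
\end{equation}
Then $w$ is locally Lipschitz in space, and almost everywhere
\[
|Dw|\leq e^{\gamma K_0/4}\max\left\{\|Dw_0\|,\frac{2M\|c\|}{\delta_0}\right\}.
\]
\end{theorem}

\begin{proof}
Let $Z=\{z\,:\,B(z,K_0/2)\subset W\}$. For $x\in\ol W$, choose a point $z_x\in Z$ nearest to $x$. Then
\begin{equation}\label{eq:z}
|x-z_x|\leq\frac{K_0}2,\qquad\text{and}\qquad x-z_x=\frac{K_0}2\,\bn(x)\ \text{ if }x\in\partial W.
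\end{equation}
Indeed, if $x\notin Z$ and $\bar x$ is a nearest boundary point, then $x$ lies on the segment from $\bar x$ to $\bar x-\frac{K_0}{2}\bn(\bar x)\in Z$. This gives the inequality.
If $x\in\partial W$, the disc $B(z_x,K_0/2)$ must therefore be tangent to $\partial W$ at $x$, which gives the equality.
Define
\[
\rho(x)=\frac{\gamma}{2K_0}\dist(x,Z)^2\in\Big[0,\frac{\gamma K_0}{8}\Big],\qquad
\psi(x,y)=|x-y|\,e^{\rho(x)+\rho(y)}.
\]
Fix $T>0$ and $\Lambda>\max\{\|Dw_0\|,2M\|c\|/\delta_0\}$.
We claim that, for some $k\in\N$,
\begin{equation}\label{eq:claim}
w(x,t)-w(y,t)\leq\Lambda\psi+k\psi^2\qquad\text{for }|x-y|\leq\frac r2,\ 0\leq t<T.
\end{equation}
Letting $y\to x$ then gives $|Dw|\leq\Lambda e^{\gamma K_0/4}$ for $t<T$, whatever the value of $k$, and the theorem follows.

\medskip
\noindent{\bf Step 1: the maximum point.}
Suppose that \eqref{eq:claim} fails for every $k$.
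For each $k$, choose $\sigma>0$ so small that
\[
w(x,t)-w(y,t)-\Lambda\psi-k\psi^2-\frac{\sigma}{T-t}
\]
has a positive maximum over the set in \eqref{eq:claim}. From now on $(x,y,t)$ is a maximizer and $\ell=|x-y|$.
Then $\ell>0$ and $k\ell^2$ is bounded, so $\ell\to0$.
Below, $k$ is large, and $O(\cdot)$ and $o(\cdot)$ refer to $k\to\infty$.
We have $t>0$, because $w_0(x)-w_0(y)\leq(\|Dw_0\|+o(1))\ell<\Lambda\psi$.

The function
\[
\Psi(x',y')=\log|x'-y'|+\frac{\gamma}{2K_0}\left(|x'-z_x|^2+|y'-z_y|^2\right)
\]
satisfies $\Psi\geq\log\psi$, with equality at $(x,y)$.
So Lemma \ref{lem:CI} applies at $(x,y,t)$, with $w_1=w_2=w$ and the smooth test function
\[
\varphi=f(\Psi):=\Lambda e^{\Psi}+ke^{2\Psi}.
\]
Put $\nu=(x-y)/\ell$, $\mu=f'(\Psi(x,y))/\ell\geq\Lambda$, and
\[
P=\nu+\frac{\gamma\ell}{K_0}(x-z_x),\qquad Q=\nu-\frac{\gamma\ell}{K_0}(y-z_y).
\]
Then $D\Psi=(P,-Q)/\ell$, so $D_x\varphi=\mu P$ and $-D_y\varphi=\mu Q$. By \eqref{eq:z},
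\begin{equation}\label{eq:PQ}
|P-\nu|\leq\frac{\gamma\ell}2,\qquad|Q-\nu|\leq\frac{\gamma\ell}2.
\end{equation}

\medskip
\noindent{\bf Step 2: the Neumann condition is inactive.}
If $x\in\partial W$, write $\partial W$ as a graph over its tangent line at $x$. Taylor's formula gives $(y-x)\cdot\bn(x)\leq(C_0/2+o(1))\ell^2$.
Together with \eqref{eq:z}, this yields
\[
P\cdot\bn(x)\geq\Big(\frac{\gamma-C_0}{2}-o(1)\Big)\ell>0.
\]
In the same way, $Q\cdot\bn(y)<0$ if $y\in\partial W$.
Thus, wherever $x$ and $y$ lie, the jets of Lemma \ref{lem:CI} satisfy
\begin{equation}\label{eq:visc}
\alpha\leq X\xi\cdot\xi+\mu c(x)|P|,\qquad\beta\geq Y\eta\cdot\eta+\mu c(y)|Q|,
\end{equation}
where $\xi=P^\perp/|P|$ and $\eta=Q^\perp/|Q|$.

\medskip
\noindent{\bf Step 3: stretching one tangent vector.}
For $s\in\R$, the vector $\zeta=(\xi,s\eta)$ is orthogonal to $D\Psi$.
Hence $f''$ drops out, and $D^2\varphi\,\zeta\cdot\zeta=\mu\ell\,D^2\Psi\,\zeta\cdot\zeta$.
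Subtract $s^2$ times the second inequality of \eqref{eq:visc} from the first, and use Lemma \ref{lem:CI}:
\begin{equation}\label{eq:key}
\alpha-s^2\beta\leq\mu\ell\,D^2\Psi\,\zeta\cdot\zeta+\mu\big(c(x)|P|-s^2c(y)|Q|\big)+\ep(1+s^2).
\end{equation}
Write $c=c(y)$ and $Dc=Dc(y)$, and choose
\[
s=1+c\ell,\qquad\ep=\ell^2.
\]

The Hessian of $\log|\cdot|$ at $x-y$ is $(\nu^\perp\otimes\nu^\perp-\nu\otimes\nu)/\ell^2$.
By \eqref{eq:PQ}, the unit vectors $\xi$ and $\eta$ make angles $O(\ell)$ with $\nu^\perp$, so $\xi\cdot\nu^\perp$ and $\eta\cdot\nu^\perp$ are both $1+O(\ell^2)$.
Therefore
\begin{equation}\label{eq:hess}
D^2\Psi\,\zeta\cdot\zeta\leq\frac{\big((\xi-s\eta)\cdot\nu^\perp\big)^2}{\ell^2}+\frac{\gamma}{K_0}(1+s^2)
=c^2+\frac{2\gamma}{K_0}+o(1).
\end{equation}
Again by \eqref{eq:PQ},
\begin{align*}
c(x)|P|-s^2c|Q|
&\leq\big(c+|Dc|\ell+o(\ell)\big)\Big(1+\frac{\gamma\ell}2\Big)-c(1+c\ell)^2\Big(1-\frac{\gamma\ell}2\Big)\\
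&=\big(|Dc|+\gamma c-2c^2+o(1)\big)\ell.
\end{align*}
Finally, $\alpha>\beta$, and $\beta\leq M$ by \eqref{eq:time}. Thus
\[
\alpha-s^2\beta\geq-(s^2-1)M=-\big(2Mc+o(1)\big)\ell.
\]
Insert these three estimates in \eqref{eq:key} and divide by $\mu\ell$. Since $\mu\geq\Lambda$, we obtain
\[
c^2-|Dc|-\gamma c-\frac{2\gamma}{K_0}\leq\frac{2M\|c\|}{\Lambda}+o(1).
\]
The left side is at least $\delta_0$ by \eqref{cond-gamma}, while $2M\|c\|/\Lambda<\delta_0$.
This contradiction proves \eqref{eq:claim}.
\end{proof}

\begin{remark}
The exponential weight was chosen because $\log\psi$ splits into three simple terms.
Its price is the factor $e^{\gamma K_0/4}$, where the computation in \cite{MT} has the factor $1+C_0K_0/4$.
The list of quantities on which $L$ depends is the same.
\end{remark}

\section{Large time averages}\label{sec:large}

We follow the subadditivity argument of \cite{GMOT,MT}, and apply it to the minimum as well as the maximum.

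\begin{proof}[Proof of Theorem \ref{thm:avg}]
Let $S(t)$ and $I(t)$ be the maximum and minimum of $u(\cdot,t)$, and let $U=\|u_0\|$.
Since $u_0-U+I(t')\leq u(\cdot,t')\leq u_0+U+S(t')$, comparison gives
\[
S(t+t')\leq S(t)+S(t')+U,\qquad I(t+t')\geq I(t)+I(t')-U.
\]
By Fekete's lemma, $S(t)/t$ converges to $S_c=\inf_{t>0}(S(t)+U)/t$, which is finite by \eqref{eq:time}.
Also, for $j\in\N$,
\[
I(t)-U\leq\frac{I(jt)-U}{j}\leq\frac{S(jt)}{j}\longrightarrow S_ct\qquad\text{as }j\to\infty.
\]
Hence $I(t)-U\leq S_ct\leq S(t)+U$, and so
\[
|u(x,t)-S_ct|\leq U+S(t)-I(t).
\]
Under \eqref{cond}, Theorem \ref{thm:Lip} bounds $S(t)-I(t)$ by $L$ times the intrinsic diameter of $W$.
\end{proof}

\begin{remark}
The crystal height $h$ of \cite{OTG,MT}, with steps of height $h_0$, satisfies $|h-\frac{h_0}{2\pi}u|\leq h_0$ by its definition.
So $\max_{\ol W}h(\cdot,t)/t\to h_0S_c/(2\pi)$, and under \eqref{cond} the quotient $h(\cdot,t)/t$ converges uniformly to the same limit.
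\end{remark}

\appendix

\section{Comparison for a nonconstant force}\label{app}

This is the standard argument (compare \cite{Ba2,GS,Oh}), written with the notation of Section \ref{sec:Lip}.
No coercivity is assumed, and $\gamma>C_0$ is arbitrary.

Let $u$ and $v$ be a continuous subsolution and supersolution with $u\leq v$ at $t=0$, and suppose that $u>v$ somewhere.
The equation is autonomous. After sup- and inf-convolution in time, a small time shift, and subtraction of a small constant from $u$, we may therefore assume that both functions are Lipschitz in time on some interval $[0,T)$, that $u\leq v$ at $t=0$, and that
\[
m_0=\max\Big(u-v-\frac{\sigma}{T-t}\Big)>0\qquad\text{for some }\sigma>0.
\]
For $|x-y|\leq r/2$ and $0\leq t<T$, consider
\[
\Phi_k=(u-\theta)(x,t)-(v-\theta)(y,t)-k\psi^4-\frac{\sigma}{T-t}.
\]
At a maximizer, $m_0\leq\Phi_k\leq m_0+\omega(\ell)-k\psi^4$, where $\ell=|x-y|$ and $\omega$ is a modulus of continuity.
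Hence $\ell\to0$ and $k\psi^4\to0$ as $k\to\infty$. Also $t>0$ for large $k$, because $\Phi_k\leq\omega(\ell)$ when $t=0$.

Suppose that a maximizer has $x\neq y$.
Step 2 and \eqref{eq:key} use no property of $f$ other than $f'>0$, so they apply to $f(\Psi)=ke^{4\Psi}$. Take $s=1$.
The inequality in \eqref{eq:hess} bounds $D^2\Psi\,\zeta\cdot\zeta$ from above by a constant, and $c(x)|P|-c(y)|Q|=O(\ell)$.
Letting $\ep\to0$, we get
\[
\frac{\sigma}{T^2}\leq C\mu\ell=4Ck\psi^4,
\]
with $C$ independent of $k$. This is false for large $k$.
So we can fix a large $k$ for which every maximizer has $x=y$ and $t>0$.

Now maximize $\Phi_k-\ep(\rho(x)+\rho(y))$.
As $\ep\to0$, the new maximizers approach the old ones, so $\ell\to0$ and $t>0$.
Replace $\rho$ by paraboloids as in Step 1.
The resulting test function $\varphi$ is smooth, and its first and second derivatives at $(x,y)$ tend to $0$.
If $x\in\partial W$, then $D_x\varphi\cdot\bn(x)\geq\ep\gamma/2>0$ by Step 2 and \eqref{eq:z}, and similarly at $y$.
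So the Neumann condition is again inactive.
Lemma \ref{lem:CI} gives jets with gradients $o(1)$, with $X\leq o(1)I$, and with $Y\geq-o(1)I$.
The viscosity inequalities then yield $\alpha-\beta\leq o(1)$, which contradicts $\alpha-\beta\geq\sigma/T^2$.
\qed

\begin{thebibliography}{99}

\bibitem{AC}
S. Armstrong, P. Cardaliaguet,
\emph{Stochastic homogenization of quasilinear Hamilton--Jacobi equations and geometric motions},
J. Eur. Math. Soc. 20 (2018), 797--864.

\bibitem{AT}
S. N. Armstrong, H. V. Tran,
\emph{Viscosity solutions of general viscous Hamilton--Jacobi equations},
Math. Ann. 361 (2015), 647--687.

\bibitem{Ba1}
G. Barles,
\emph{A weak Bernstein method for fully nonlinear elliptic equations},
Differential Integral Equations 4 (1991), 241--262.

\bibitem{Ba2}
G. Barles,
\emph{Nonlinear Neumann boundary conditions for quasilinear degenerate elliptic equations and applications},
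J. Differential Equations 154 (1999), 191--224.

\bibitem{BDL}
G. Barles, F. Da Lio,
\emph{Local $C^{0,\alpha}$ estimates for viscosity solutions of Neumann-type boundary value problems},
J. Differential Equations 225 (2006), 202--241.

\bibitem{BCF}
W. K. Burton, N. Cabrera, F. C. Frank,
\emph{The growth of crystals and the equilibrium structure of their surfaces},
Philos. Trans. Roy. Soc. London Ser. A 243 (1951), 299--358.

\bibitem{CLP}
I. Capuzzo Dolcetta, F. Leoni, A. Porretta,
\emph{H\"older estimates for degenerate elliptic equations with coercive Hamiltonians},
Trans. Amer. Math. Soc. 362 (2010), 4511--4536.

\bibitem{CIL}
M. G. Crandall, H. Ishii, P.-L. Lions,
\emph{User's guide to viscosity solutions of second order partial differential equations},
Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{GMOT}
Y. Giga, H. Mitake, T. Ohtsuka, H. V. Tran,
\emph{Existence of asymptotic speed of solutions to birth-and-spread type nonlinear partial differential equations},
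Indiana Univ. Math. J. 70 (2021), 121--156.

\bibitem{GS}
Y. Giga, M.-H. Sato,
\emph{Neumann problem for singular degenerate parabolic equations},
Differential Integral Equations 6 (1993), 1217--1230.

\bibitem{GNO}
S. Goto, M. Nakagawa, T. Ohtsuka,
\emph{Uniqueness and existence of generalized motion for spiral crystal growth},
Indiana Univ. Math. J. 57 (2008), 2571--2599.

\bibitem{Jang}
J. Jang,
\emph{Capillary-type boundary value problems of mean curvature flow with force and transport terms on a bounded domain},
arXiv:2112.02715.

\bibitem{JKMT}
J. Jang, D. Kwon, H. Mitake, H. V. Tran,
\emph{Level-set forced mean curvature flow with the Neumann boundary condition},
J. Math. Pures Appl. 168 (2022), 143--167.

\bibitem{LS}
P.-L. Lions, P. E. Souganidis,
\emph{Homogenization of degenerate second-order PDE in periodic and almost periodic environments and applications},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 22 (2005), 667--677.

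\bibitem{MT}
H. Mitake, H. V. Tran,
\emph{Asymptotic growth rate of solutions to level-set forced mean curvature flows with evolving spirals},
arXiv:2312.08362.

\bibitem{Oh}
T. Ohtsuka,
\emph{A level set method for spiral crystal growth},
Adv. Math. Sci. Appl. 13 (2003), 225--248.

\bibitem{OTG}
T. Ohtsuka, Y.-H. R. Tsai, Y. Giga,
\emph{A level set approach reflecting sheet structure with single auxiliary function for evolving spirals on crystal surfaces},
J. Sci. Comput. 62 (2015), 831--874.

\bibitem{Pa}
S. Patrizi,
\emph{Principal eigenvalues for Isaacs operators with Neumann boundary conditions},
arXiv:0802.0452.

\end{thebibliography}

\end{document}
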